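# An explicit proof of Rao's theorem for families of space curves

Claude

*Autonomous unpublished manuscript*

## Introduction

Rao's theorem classifies the locally Cohen–Macaulay curves of $\mathbf P^3$, over an algebraically closed field, up to biliaison. Call a sheaf *dissocié* if it is a finite direct sum of sheaves $\mathcal O(a)$. The ideal sheaf of a curve $C$ is the quotient, by a dissocié subsheaf, of a vector bundle $\mathcal N$ with $H^2_*\mathcal N=0$. The classification reads as follows ([R1], [R2]; see also [N]).

**Rao's theorem.** *The biliaison class of $C$ determines, and is determined by, the class of $\mathcal N$ up to twist and dissocié direct summands.*

Hartshorne, Martin-Deschamps and Perrin [HMDP] extended this to flat families over a noetherian local ring with infinite residue field, by means of a cohomological relation called pseudo-isomorphism (see 2.1). We give a short proof of their theorem, which also removes the hypothesis on the residue field.

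**Theorem 3.1.** *Let $A$ be any noetherian local ring and let $n\ge 3$. For two flat families $\mathcal C,\mathcal C'\subset\mathbf P^n_A$ whose fibres have pure codimension $2$ and no embedded components, the following are equivalent:*

*i) $\mathcal C$ and $\mathcal C'$ have the same biliaison class;*

*ii) for some integer $h$, the sheaves $\mathcal J_{\mathcal C}$ and $\mathcal J_{\mathcal C'}(h)$ are pseudo-isomorphic.*

We also prove the versions stated with resolutions of type $N$ and $E$, and so recover Theorems 3.1, 3.2, 3.3 and 3.13 of [HMDP]. For a finite residue field, [HMDP] 3.10 obtains the biliaisons only after a finite étale extension of $A$.

The argument is as follows. Condition ii) means that the two ideal sheaves are quotients of a single sheaf $\mathcal N$ by dissocié subsheaves. We replace one basis vector of each subsheaf by the same section $t$. This costs one elementary biliaison on each side, and dividing $\mathcal N$ by $t$ lowers the rank. The section is given by a formula $t=Gu+Hv$, where $G$ and $H$ are read off from the factorisation of one polynomial over the residue field. The two new ideals are also given by formulas.

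Induction by exchange of sections is not new; it descends from [R2]. The closest model is Hartshorne's proof over an algebraically closed field ([H] 2.5–2.9). He first makes the degrees of the two bases equal by descending biliaisons, which also yields the Lazarsfeld–Rao property, not treated here. He then finds a common section by a dimension count. Somasundaram ([So] §5) exchanges two basis vectors for a common element $u+cv$, for Cohen–Macaulay ideals of height two in graded rings with infinite residue field. For families, [HMDP] 3.5–3.9 uses trivial biliaisons, the Hilbert–Burch theorem and several general position arguments.

The simplification lies in Lemmas 1.3 and 1.4 and in the choice of $u$ and $v$ in §3. With these, no general position argument and no equalising of degrees is needed. The recipe for $G$ and $H$ is borrowed from Gauss, who used it to find values of a primitive binary quadratic form prime to a given number ([G] art. 228). The reduction to a single sheaf $\mathcal N$ follows [HMDP] 2.4, 2.11 and [H] 1.4, 1.5; we reprove it using only the classical Horrocks criterion on the closed fibre. We do not use coherent functors, the existence of extraverted sheaves, or linkage and duality over a base.

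## 0. Background and notation

Throughout, $A$ is a noetherian local ring with maximal ideal $\mathfrak m$ and residue field $k$, and $n\ge3$. Unless stated otherwise, sheaves are coherent sheaves on $\mathbf P^n_A$, whose structure sheaf is $\mathcal O$. *Flat* means flat over $A$, and a bar denotes restriction to the closed fibre $\mathbf P^n_k$.

A *section of degree $d$* of $\mathcal F$ is an element $t\in H^0\mathcal F(d)$, and $\mathcal F/t$ is the cokernel of $t:\mathcal O(-d)\to\mathcal F$. A *form* is a homogeneous polynomial in $X_0,\dots,X_n$. We write $H^i_*\mathcal F=\bigoplus_j H^i\mathcal F(j)$. Two sheaves are *stably isomorphic* if they become isomorphic after a dissocié sheaf is added to each.

We use the following standard facts.

**0.1.** If $\mathcal L$ is dissocié and $V$ is an $A$-module, then $H^i_*(\mathcal L\otimes_AV)=0$ for $0<i<n$, and $H^0(\mathcal L(j)\otimes_AV)=0$ for $j$ below a bound independent of $V$. In particular $\operatorname{Ext}^1$ vanishes between dissocié sheaves.

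**0.2** (local flatness criterion, [Ma] 22.5). Let $f:\mathcal F\to\mathcal G$ be a morphism with $\mathcal G$ flat. If $\bar f$ is injective, then $f$ is injective with flat cokernel. If $\bar f$ is bijective, so is $f$, by Nakayama's lemma. In particular, a form $Q$ with $\bar Q\ne0$ is a nonzerodivisor and defines a flat subscheme.

**0.3** (depth). For an exact sequence $0\to F'\to F\to F''\to0$ of finite modules over a noetherian local ring, the depths $\delta',\delta,\delta''$ satisfy
$$\delta\ge\min(\delta',\delta''),\qquad \delta'\ge\min(\delta,\delta''+1),\qquad \delta''\ge\min(\delta,\delta'-1).$$
The zero module has infinite depth. The depth of a flat sheaf at a point is at least that of its restriction to the fibre through the point ([Ma] 23.3).

**0.4** (Horrocks' criterion). A sheaf $\mathcal S$ on $\mathbf P^n_k$ is dissocié if $H^0\mathcal S(j)=0$ for $j\ll0$ and $H^i_*\mathcal S=0$ for $0<i<n$. Indeed, $H^0_*\mathcal S$ is then a finite module of depth at least $n+1$ over the polynomial ring, hence free.

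**Lemma 0.5.** *A flat sheaf $\mathcal S$ with $\bar{\mathcal S}$ dissocié is dissocié.*

**Proof.** Since $H^1_*\bar{\mathcal S}=0$, the map $H^0_*\mathcal S\to H^0_*\bar{\mathcal S}$ is onto, by cohomology and base change ([AG] III 12.11). Lift a basis of $\bar{\mathcal S}$ and apply 0.2. ∎

## 1. Biliaison over a base

*a) Definitions.*

**Definition 1.1.** A *family* is a flat closed subscheme $\mathcal C\subset\mathbf P^n_A$ whose fibres are nonempty, of pure codimension $2$ and without embedded components. A *hypersurface* is a flat closed subscheme whose fibres are hypersurfaces.

For $n=3$ these are the families of curves and the surfaces of [HMDP]. Their ideal sheaves are flat and restrict to the ideal sheaves of the fibres. By 0.5, the ideal sheaf of a hypersurface is isomorphic to some $\mathcal O(-d)$.

**Definition 1.2** ([HMDP] 1.5, 1.7). Two families $\mathcal C,\mathcal D$ differ by an *elementary biliaison* of height $h$ if they lie on a hypersurface $\mathcal Q$ with $\mathcal J_{\mathcal C/\mathcal Q}\simeq\mathcal J_{\mathcal D/\mathcal Q}(h)$. *Biliaison* is the equivalence relation that these generate.

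*b) The exchange lemma.*

A *rank two presentation* of a family $\mathcal C$ is an exact sequence
$$0\to\mathcal O(-a)\xrightarrow{\ s\ }\mathcal M\xrightarrow{\ p\ }\mathcal J_{\mathcal C}(c)\to0. \tag{1}$$
It stays exact on every fibre, so $\bar{\mathcal M}$ is torsion-free. For local sections $x,y$ of $\mathcal M$, the element $p(x)y-p(y)x$ is killed by $p$. Hence the formula
$$p(x)\,y-p(y)\,x=\langle x,y\rangle\,s \tag{2}$$
defines an alternating pairing $\mathcal M\otimes\mathcal M\to\mathcal O(c-a)$, the one familiar from the Serre construction. It satisfies $\langle x,s\rangle=p(x)$.

Let $f$ be an irreducible form over $k$. The generic point of $\{f=0\}$ is not on $\bar{\mathcal C}$, so $\bar{\mathcal M}$ is free of rank $2$ there. We denote by $\mathcal M[f]$ its fibre at that point, a vector space of dimension $2$. The pairing is nonzero on $\mathcal M[f]$, hence nondegenerate.

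Call a section of $\mathcal M$ *primitive* if it is nonzero in $\mathcal M[f]$ for every $f$. For example, $s$ is primitive.

**Lemma 1.3.** *In (1), let $t$ be a primitive section of degree $d>a$, and suppose that $Q=p(t)$ satisfies $\bar Q\neq0$. Then there is an exact sequence*
$$0\to\mathcal O(-d)\xrightarrow{\ t\ }\mathcal M\xrightarrow{\ \langle t,\,\cdot\,\rangle\ }\mathcal J_{\mathcal D}(c+d-a)\to0, \tag{3}$$
*where $\mathcal D$ is a family which differs from $\mathcal C$ by an elementary biliaison of height $d-a$.*

**Proof.** After twisting we may take $c=0$. Put $q=\langle t,\cdot\rangle:\mathcal M\to\mathcal O(d-a)$. Then $q(t)=0$ and $q(s)=Q$. The map $t$ is injective because $p(t)$ is a nonzerodivisor.

Let $x$ be a local section of $\bar{\mathcal M}$ with $\bar q(x)=0$. By (2),
$$\bar Q\,x=\bar p(x)\,\bar t.$$
At every point of codimension $1$, $\bar t$ is part of a basis of $\bar{\mathcal M}$. So $g=\bar p(x)/\bar Q$ has no pole, and is therefore regular. As $\bar{\mathcal M}$ is torsion-free, $x=g\bar t$.

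Thus $\mathcal M/t\to\mathcal O(d-a)$ is injective on the closed fibre. By 0.2 it is injective with flat cokernel, which gives (3) for a flat closed subscheme $\mathcal D$.

Since $Q=p(t)=q(s)$, the hypersurface $\mathcal Q$ defined by $Q$ contains $\mathcal C$ and $\mathcal D$. Dividing $\mathcal M$ by $s$ and $t$, in either order, gives
$$\mathcal J_{\mathcal C/\mathcal Q}\simeq\mathcal M/(s,t)\simeq\mathcal J_{\mathcal D/\mathcal Q}(d-a). \tag{4}$$

It remains to check that $\mathcal D$ is a family. Since $t$ is primitive, $q$ is nonzero on every $\mathcal M[f]$, so $\bar{\mathcal D}$ has codimension at least $2$. It is nonempty, for otherwise (4) would give $\mathcal O_{\bar{\mathcal Q}}$ a nonzero section of degree $a-d<0$. The Hilbert polynomial is constant, so every fibre of $\mathcal D$ is nonempty of codimension at least $2$.

Now restrict (1) and (3) to any fibre, where they remain exact. At a point of codimension at least $3$ in that fibre, 0.3 gives successively
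$$\operatorname{depth}\mathcal O_{\mathcal C}\ge1,\quad \operatorname{depth}\mathcal J_{\mathcal C}\ge2,\quad \operatorname{depth}\mathcal M\ge2,\quad \operatorname{depth}\mathcal J_{\mathcal D}\ge2,\quad \operatorname{depth}\mathcal O_{\mathcal D}\ge1.$$
So all associated points of the fibre of $\mathcal D$ have codimension exactly $2$. ∎

*c) A common primitive section.*

**Lemma 1.4.** *Let $\mathcal M,\mathcal M'$ be the middle terms of two rank two presentations, with pairings $\langle\ ,\ \rangle$ and $\langle\ ,\ \rangle'$. Suppose that both are quotients of a sheaf $\mathcal N$. Let $u,v$ be sections of $\mathcal N$ such that:*

*1) the form $\Delta=\langle u,v\rangle\langle u,v\rangle'$ satisfies $\bar\Delta\ne0$;*

*2) one of $u,v$ is primitive in $\mathcal M$, and one of them is primitive in $\mathcal M'$.*

*Then there are forms $G,H$ of positive degrees, with $\bar G\bar H\neq0$, such that $t=Gu+Hv$ is homogeneous and primitive in both $\mathcal M$ and $\mathcal M'$.*

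**Proof.** It is enough to construct $G$ and $H$ over $k$ and to lift them arbitrarily. Irreducible forms are taken up to scalars. Say that a section is *good at $f$* if it is nonzero in both $\mathcal M[f]$ and $\mathcal M'[f]$.

Let $H_0$ be the product of the irreducible factors of $\bar\Delta$ at which $u$ is good. Let $G_0$ be the product of those at which $v$ is good and $u$ is not. Put
$$G=G_0\,(X_0^{e}+X_1^{e-1}X_2),\qquad H=H_0\,(X_1^{e'}+X_0^{e'-1}X_2),$$
where $e,e'>1+\deg\Delta$ are chosen so that $Gu$ and $Hv$ have the same degree. The two extra factors are irreducible, being linear in $X_2$ with coprime coefficients. They are distinct and do not divide $\bar\Delta$. Hence $G$ and $H$ are coprime.

We check that $t$ is good at every $f$.

- If $f\nmid\bar\Delta$, then $u,v$ is a basis of both spaces, and $G,H$ do not both vanish at $f$.
- If $f\mid H_0$, then $t=Gu$ at $f$, where $f\nmid G$ and $u$ is good. The case $f\mid G_0$ is symmetric.
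- For the other factors $f$ of $\bar\Delta$, neither $u$ nor $v$ is good, and $f\nmid GH$. By 2), $u$ and $v$ cannot vanish in the same space. So in each of the two spaces exactly one of $Gu$, $Hv$ is nonzero. ∎

## 2. Pseudo-isomorphisms and resolutions

*a) Definitions.*

**Definition 2.1** ([HMDP] 2.1, 3.12). A morphism $\mathcal F\to\mathcal G$ of flat sheaves is a *pseudo-isomorphism* if, for all $A$-modules $V$, the maps
$$H^i(\mathcal F(j)\otimes_AV)\to H^i(\mathcal G(j)\otimes_AV)$$
are bijective for $i=0$ and $j\ll0$, bijective for $1\le i\le n-2$ and all $j$, and injective for $i=n-1$ and all $j$. Being *pseudo-isomorphic* is the equivalence relation on flat sheaves generated by these morphisms.

**Definition 2.2.** A *cover* is a surjection of sheaves with dissocié kernel (an elementary pseudo-isomorphism in [H] 1.3). We write $\mathcal F\sim\mathcal G$ if some sheaf covers both $\mathcal F$ and $\mathcal G$.

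*b) Characterisation by covers.*

**Proposition 2.3.** *The relation $\sim$ is an equivalence relation. Two flat sheaves $\mathcal F,\mathcal G$ are pseudo-isomorphic exactly when $\mathcal F\sim\mathcal G$.*

**Proof.** By 0.1 a composite of covers is a cover. The fibre product of two covers of the same sheaf covers each of them. This proves transitivity.

A cover of a flat sheaf is flat, and its exact sequence stays exact after tensoring with $V$. By 0.1 it is a pseudo-isomorphism.

Conversely, let $\mathcal F\to\mathcal G$ be a pseudo-isomorphism. The cokernel of $H^0_*\mathcal F\to H^0_*\mathcal G$ vanishes in low degrees, so it is finitely generated. We can therefore extend the morphism to $\mathcal F\oplus\mathcal L\to\mathcal G$, with $\mathcal L$ dissocié, so that it becomes onto on $H^0_*$. The extended morphism is surjective, and it is still a pseudo-isomorphism by 0.1.

Its kernel $\mathcal S$ is flat, and the long exact sequences give
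$$H^1_*\mathcal S=0,\qquad H^i_*(\mathcal S\otimes_AV)=0\ \ (2\le i\le n-1),\qquad H^0\bar{\mathcal S}(j)=0\ \ (j\ll0).$$
The sequence $0\to\mathcal S\otimes_A\mathfrak m\to\mathcal S\to\bar{\mathcal S}\to0$ then gives $H^1_*\bar{\mathcal S}=0$. By 0.4 and 0.5, $\mathcal S$ is dissocié. So $\mathcal F\oplus\mathcal L$ covers both $\mathcal F$ and $\mathcal G$. ∎

*c) Resolutions of type N and E.*

This subsection is needed only for the variants 3.2 and 3.3.

**Definition 2.4** ([HMDP] 2.6, 2.15). A *resolution of type $N$* of a family $\mathcal C$ is a cover $\mathcal N\to\mathcal J_{\mathcal C}$ with $\mathcal N$ locally free. A *resolution of type $E$* is an exact sequence $0\to\mathcal E\to\mathcal F\to\mathcal J_{\mathcal C}\to0$ with $\mathcal F$ dissocié and $\mathcal E$ locally free. A sheaf $\mathcal G$ is *extraverted* if $\operatorname{Ext}^1(\mathcal G,\mathcal O(j))=0$ for all $j$.

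**Proposition 2.5.** *1) Let $0\to\mathcal E\to\mathcal F\to\mathcal J\to0$ and $0\to\mathcal E'\to\mathcal F'\to\mathcal J'\to0$ be twists of resolutions of type $E$. Then $\mathcal J\sim\mathcal J'$ if and only if $\mathcal E^\vee\sim\mathcal E'^\vee$.*

*2) On extraverted sheaves, $\sim$ coincides with stable isomorphism.*

**Proof.** 1) Let $\mathcal G$ cover $\mathcal J$ and $\mathcal J'$, with kernels $\mathcal P$ and $\mathcal P'$. By 0.1 the map $\mathcal F\to\mathcal J$ lifts to $\mathcal G$. This gives a surjection $\mathcal F\oplus\mathcal P\to\mathcal G$ with kernel $\mathcal E$ (as in [HMDP] 2.17). Likewise there is a surjection $\mathcal F'\oplus\mathcal P'\to\mathcal G$ with kernel $\mathcal E'$. Their fibre product $\mathcal W$ sits in exact sequences
$$0\to\mathcal E\to\mathcal W\to\mathcal L\to0,\qquad 0\to\mathcal E'\to\mathcal W\to\mathcal L'\to0 \tag{5}$$
with $\mathcal L,\mathcal L'$ dissocié. Hence $\mathcal W^\vee$ covers $\mathcal E^\vee$ and $\mathcal E'^\vee$.

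Conversely, dualising a common cover of $\mathcal E^\vee$ and $\mathcal E'^\vee$ gives sequences (5). The pushout $\mathcal K$ of $\mathcal F\leftarrow\mathcal E\to\mathcal W$ is an extension of $\mathcal L$ by $\mathcal F$, so it is dissocié. It contains $\mathcal W$, with quotient $\mathcal J$. In the same way, $\mathcal W$ lies in a dissocié sheaf $\mathcal K'$ with quotient $\mathcal J'$. The pushout of $\mathcal K\leftarrow\mathcal W\to\mathcal K'$ covers $\mathcal J$ with kernel $\mathcal K'$, and covers $\mathcal J'$ with kernel $\mathcal K$.

2) Every cover of an extraverted sheaf splits, so a common cover gives a stable isomorphism. The converse is immediate. ∎

**Remark 2.6.** For $n\ge4$ the fibres of a family need not be locally Cohen–Macaulay, and one may wish to drop local freeness from 2.4. Proposition 2.5 remains true. We need only check that $\mathcal E=\mathcal E^{\vee\vee}$, and that a cover $0\to\mathcal L\to\mathcal G\to\mathcal E^\vee\to0$ stays exact when dualised.

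Both hold off the closed set $Z$ where $\mathcal E$ is not locally free. The sheaf $\mathcal E$ is flat and is a second syzygy on each fibre, so $Z$ has codimension at least $3$ in each fibre. By 0.3, at each point of $Z$ the sheaves $\mathcal O$ and $\mathcal E$ have depth at least $3$, and every dual has depth at least $2$. Hence $\mathcal E=\mathcal E^{\vee\vee}$. In the exact sequence $0\to\mathcal E\to\mathcal G^\vee\to\mathcal L^\vee\to\mathcal T\to0$, the cokernel $\mathcal T$ is supported in $Z$ and has depth at least $1$ at each point of $Z$. So $\mathcal T=0$.

Theorems 3.2 and 3.3 below therefore hold for these resolutions too. If the duals are not flat, one reads "pseudo-isomorphic" as $\sim$.

## 3. Rao's theorem

*a) Statements.*

Let $\mathcal C,\mathcal C'\subset\mathbf P^n_A$ be two families. The residue field of $A$ is arbitrary.

**Theorem 3.1.** *The following are equivalent:*

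*i) $\mathcal C$ and $\mathcal C'$ have the same biliaison class;*

*ii) for some integer $h$, the sheaves $\mathcal J_{\mathcal C}$ and $\mathcal J_{\mathcal C'}(h)$ are pseudo-isomorphic.*

**Theorem 3.2.** *If $\mathcal N,\mathcal N'$ come from resolutions of type $N$ of $\mathcal C,\mathcal C'$, then i) holds exactly when $\mathcal N$ is pseudo-isomorphic to a twist of $\mathcal N'$. If $\mathcal E,\mathcal E'$ come from resolutions of type $E$, then i) holds exactly when $\mathcal E^\vee$ is pseudo-isomorphic to a twist of $\mathcal E'^\vee$.*

**Theorem 3.3.** *If moreover $\mathcal N,\mathcal N'$ are extraverted, then i) holds exactly when $\mathcal N$ is stably isomorphic to a twist of $\mathcal N'$. If $\mathcal E^\vee,\mathcal E'^\vee$ are extraverted, then i) holds exactly when $\mathcal E$ is stably isomorphic to a twist of $\mathcal E'$.*

Since $\mathcal N\sim\mathcal J_{\mathcal C}$ and $\mathcal N'\sim\mathcal J_{\mathcal C'}$, Theorems 3.2 and 3.3 follow from 3.1 by 2.3 and 2.5. We prove 3.1.

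*b) Proof: necessary condition.*

If $\mathcal C$ lies on a hypersurface $\mathcal Q$, then $\mathcal J_{\mathcal C}\to\mathcal J_{\mathcal C/\mathcal Q}$ is a cover. So an elementary biliaison gives
$$\mathcal J_{\mathcal C}\sim\mathcal J_{\mathcal C/\mathcal Q}\simeq\mathcal J_{\mathcal C'/\mathcal Q}(h)\sim\mathcal J_{\mathcal C'}(h).$$
By 2.3, i) implies ii).

*c) Proof: sufficient condition.*

By 2.3, condition ii) provides a common cover of $\mathcal J_{\mathcal C}$ and $\mathcal J_{\mathcal C'}(h)$. The two kernels have the same rank, so the next proposition finishes the proof.

**Proposition 3.4.** *Suppose given exact sequences*
$$0\to\mathcal P\to\mathcal N\xrightarrow{\ p\ }\mathcal J_{\mathcal C}(c)\to0,\qquad 0\to\mathcal P'\to\mathcal N\xrightarrow{\ p'\ }\mathcal J_{\mathcal C'}(c')\to0,$$
*with $\mathcal N$ coherent and $\mathcal P,\mathcal P'$ dissocié of rank $r$. Then $\mathcal C$ and $\mathcal C'$ are joined by $2r$ elementary biliaisons.*

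**Proof.** We use induction on $r$.

If $r=0$, then $\mathcal J_{\mathcal C}(c)\simeq\mathcal J_{\mathcal C'}(c')$. By 0.3, $\mathcal O$ has depth at least $2$ along both families, so $\mathcal Hom(\mathcal J_{\mathcal C},\mathcal O)=\mathcal Hom(\mathcal J_{\mathcal C'},\mathcal O)=\mathcal O$. The isomorphism and its inverse are thus multiplications by forms with product $1$. These forms are units of $A$, and $\mathcal C=\mathcal C'$.

Let $r\ge1$. The sequences stay exact on the closed fibre, so $\bar{\mathcal P}$ and $\bar{\mathcal P}'$ are subsheaves of $\bar{\mathcal N}$. We choose a member $s$ of a basis of $\mathcal P$, a member $s'$ of a basis of $\mathcal P'$, and a section $v$ of $\mathcal N$, as follows.

*First case: $\bar{\mathcal P}\ne\bar{\mathcal P}'$.* These subsheaves have the same rank and torsion-free quotients, so neither contains the other. We can therefore choose $s$ and $s'$ with $\overline{p'(s)}\ne0$ and $\overline{p(s')}\ne0$. Put $v=s'$.

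*Second case: $\bar{\mathcal P}=\bar{\mathcal P}'$.* This identification lifts to a morphism $\mathcal P\to\mathcal P'$, which is an isomorphism by 0.2. We can therefore choose $s$ and $s'$ of the same degree with $\bar s=\bar s'$. A high twist of $\mathcal N$ is generated by its sections, so there is a section $v$ with $\overline{p(v)}\ne0$. Then $\overline{p'(v)}\ne0$ as well.

In both cases, let $\mathcal P_1\subset\mathcal P$ and $\mathcal P_1'\subset\mathcal P'$ be spanned by the remaining basis vectors. The sheaves $\mathcal M=\mathcal N/\mathcal P_1$ and $\mathcal M'=\mathcal N/\mathcal P'_1$, with the sections $s$ and $s'$, give rank two presentations of $\mathcal C$ and $\mathcal C'$.

The pair $(u,v)=(s,v)$ satisfies the hypotheses of 1.4:

- In $\mathcal M$, the section $s$ is primitive and $\langle s,v\rangle=-p(v)$.
- In $\mathcal M'$, in the first case, $v=s'$ is primitive and $\langle s,v\rangle'=p'(s)$.
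- In $\mathcal M'$, in the second case, $s$ is primitive and $\langle s,v\rangle'\equiv-p'(v)$ modulo $\mathfrak m$.

Let $t=Gs+Hv$ be the section given by 1.4. Its degree exceeds those of $s$ and $s'$. We have $p(t)=Hp(v)$. Modulo $\mathfrak m$, the form $p'(t)$ equals $Gp'(s)$ in the first case and $Hp'(v)$ in the second. So $p(t)$ and $p'(t)$ are nonzero modulo $\mathfrak m$, and 1.3 applies on both sides:
$$\mathcal M/t\simeq\mathcal J_{\mathcal D}(b),\qquad \mathcal M'/t\simeq\mathcal J_{\mathcal D'}(b'),$$
where the families $\mathcal D$ and $\mathcal D'$ differ from $\mathcal C$ and $\mathcal C'$ respectively by one elementary biliaison.

Since $t$ is injective as a map to $\mathcal M$ and to $\mathcal M'$, its image in $\mathcal N$ meets $\mathcal P_1$ and $\mathcal P'_1$ only in $0$. We obtain exact sequences
$$0\to\mathcal P_1\to\mathcal N/t\to\mathcal J_{\mathcal D}(b)\to0,\qquad 0\to\mathcal P'_1\to\mathcal N/t\to\mathcal J_{\mathcal D'}(b')\to0.$$
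By induction, $\mathcal D$ and $\mathcal D'$ are joined by $2r-2$ elementary biliaisons. ∎

**Remark 3.5.** The biliaisons supplied by 1.3 have positive height. The proof thus reaches one and the same family from $\mathcal C$ and from $\mathcal C'$, by $r$ ascending elementary biliaisons on each side, all defined over $A$.
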